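\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{oq}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Distributed PCPs from a Sum of Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the distributed PCP theorem of Abboud, Rubinstein and
Williams (FOCS 2017). Assign to every clause of a CNF formula its own prime.
An assignment that is split between Alice and Bob then satisfies the formula
exactly when a short sum of fractions is an integer, where Alice knows the
numerators and Bob knows the denominators. Merlin names the integer, and the
verifier checks it modulo one random prime.

The analysis needs only unique factorization and Chebyshev's bound on the
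$j$-th prime. It uses no polynomials, codes, interpolation or repetition.
We recover the theorem in full, together with the reductions that give
$2^{(\log N)^{1-o(1)}}$-factor hardness, with perfect completeness, for
{\bf PCP-Vectors}, {\bf Subset Queries} and
{\bf Bichromatic Maximum Inner Product}.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many hardness of approximation results for problems in $\mathsf{P}$ are
obtained by reduction from one problem in similarity search.

\begin{defn}[{\sc Max-IP}]
The input is two lists $A,B$ of $N$ vectors in $\{0,1\}^d$. The task is to
compute the largest value of $a\cdot b$ over $a\in A$ and $b\in B$.
\end{defn}

Abboud, Rubinstein and Williams~\cite{ARW17} reduced $k$-SAT to approximating
{\sc Max-IP} within a factor of $2^{(\log N)^{1-o(1)}}$, in dimension
$d=N^{o(1)}$. The gap comes from their main result, a \emph{distributed PCP
theorem}. Alice and Bob each hold half of an assignment to a formula with $n$
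variables and $m=O(n)$ clauses, and an untrusted Merlin gives Alice $o(n)$ bits
of advice. Without communicating, Alice and Bob write down two strings. A
verifier who reads $o(n)$ bits of these strings can then test whether the
assignment is satisfying, with error $2^{-n^{1-o(1)}}$.

The proof in~\cite{ARW17} arithmetizes the problem with low-degree polynomials,
following the Merlin--Arthur protocol of Aaronson and Wigderson~\cite{AW09}.
We show that the arithmetic of fractions is enough.

\subsection{Satisfaction as Divisibility}

Label the $i$-th clause with the $i$-th prime, and split the clauses into
$T\approx\log^2 n$ blocks. In block $t$, let $x_t$ be the product of the labels
of the clauses that Alice satisfies, and let $y_t$ be the product of the labels
of the clauses that Bob does \emph{not} satisfy. Consider
\[
  \frac{x_1}{y_1}+\frac{x_2}{y_2}+\dots+\frac{x_T}{y_T}.
\]
If the assignment is satisfying, every term is an integer. If a clause is
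violated, its label remains in the denominator of one term and appears in no
other, so the sum is not an integer.

Merlin's advice is the alleged integer value of the sum. It has only
$O(n/\log n)$ bits, because a sum of $T$ numbers is barely longer than the
longest of them. To check the advice, clear denominators and reduce modulo a
random prime. Bob's share of this check is just $T$ residues.

\subsection{Our results}

Theorem~\ref{thm:test} makes this argument precise; everything after it is a
choice of parameters or a change of notation. We obtain the distributed PCP
theorem (Theorem~\ref{thm:PCP}) and the hardness of {\sc PCP-Vectors}
(Theorem~\ref{thm:main}), which are Theorems~4.1 and~5.2 in the full version
of~\cite{ARW17}. We also obtain their Theorem~1.3, on {\sc Max-IP} and its
special case Subset Queries, with the explicit gap
\[
  g(N)\triangleq N^{1/(\log\log N)^3}=2^{(\log N)^{1-o(1)}}.
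\]

\begin{thm}\label{thm:subset}
Assume the Strong Exponential Time Hypothesis (SETH) or the Orthogonal Vectors
Conjecture (OVC), and let $\eps>0$. Consider two lists $A,B$ of $N$ subsets of
a universe of size at most $N^{5/\log\log N}=N^{o(1)}$, where the sets in $B$
all have the same size. No $O(N^{2-\eps})$-time algorithm tells the following
cases apart:
\begin{description}
\item[Completeness] $b\subseteq a$ for some $a\in A$ and $b\in B$;
\item[Soundness] $|a\cap b|\le |b|/g(N)$ for all $a\in A$ and $b\in B$.
\end{description}
\end{thm}

\paragraph{The hypotheses}
The hardness results in~\cite{ARW17} are stated under SETH. Recent
preprints~\cite{Ope26,Cla26,MP26} refute the Exponential Time Hypothesis, and
hence SETH, which makes such statements vacuously true. We make no use of this.
Theorem~\ref{thm:PCP} is unconditional, and we prove the hardness results by
deterministic reductions, both from $k$-SAT and from Orthogonal Vectors. To our
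knowledge OVC remains open. That it suffices for these results was already
known; see~\cite{Rub18,Che20}.

\subsection{Related work}

Several ingredients of our proof are borrowed. Splitting the input into blocks
and letting Merlin send one sum over all blocks is the plan
of~\cite{AW09,ARW17}. Checking an equation modulo a random prime is classical
fingerprinting~\cite{Fre77,KR87}, and writing a set as a product of primes is
G\"odel numbering. Sums of fractions also certify membership in the lookup
arguments of Hab\"ock~\cite{Hab22}. The translations from a protocol to a PCP,
to vectors and to sets in Sections~\ref{sec:PCP}--\ref{sec:subset} are those
of~\cite{ARW17}, and we include their proofs.

The closest earlier encodings are due to Williams~\cite[Theorem~2.1]{Wil18} and
Chen~\cite[Introduction]{Che20}. To prove hardness of \emph{exact} geometric
problems, both turn each block into an integer and enumerate the possible
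values of a sum of products. Fingerprinting either encoding would also prove
Theorem~\ref{thm:PCP}, and we claim no novelty for that step. Our contribution
is the encoding by fractions, which compares with the others as follows.

\begin{center}\small
\begin{tabular}{lll}
\hline
 & Encoding of a block & Why a violation survives the sum\\
\hline
\cite{AW09,ARW17} & polynomial interpolation
  & a count stays below the characteristic\\
\cite{Wil18} & digits, reversed for Bob
  & a convolution produces no carries\\
\cite{Che20} & Chinese remaindering
  & a count stays below each modulus\\
Here & product of primes
  & its prime occurs in no other term\\
\hline
\end{tabular}
\end{center}

In the first three rows, all blocks share the same evaluation points, digit
positions or moduli. The encoding therefore has to \emph{count} violations, and
the proof has to show that the count can be read off from Merlin's message.
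When each clause has its own prime, there is nothing to count. Moreover, one
random prime already gives the required error, so the amplification step
of~\cite{ARW17} is not needed.

Heavier tools give sharper parameters. Rubinstein~\cite{Rub18} brought in
algebraic geometry codes, from which Chen~\cite{Che20} derived hardness of
{\sc Max-IP} for every factor $N^{o(1)}$; see also~\cite{AR23}. For exact
problems, Saha, Xu and Ye~\cite{SXY26} encode bits as valuations at prime
ideals of a number field. Their primes are again shared by the blocks, and they
prevent cancellation with Fermat's little theorem.

\subsection{Discussion}

Our proof matches~\cite{ARW17}, but it does not recover these later
improvements. A label has about $\log n$ bits, so advice of length $o(n)$
requires $T=\omega(\log n)$ blocks. This in turn limits the size of the random
prime, and with it the gap.

\begin{oq}
Is there an equally elementary proof that {\sc Max-IP} is hard to approximate
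within every factor $N^{o(1)}$?
\end{oq}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypotheses}
SETH~\cite{IP01} asserts that there is no $\eps>0$ for which $k$-SAT on $n$
variables is solvable in time $O(2^{(1-\eps)n})$ for every $k$. The Orthogonal
Vectors problem (OV) asks whether two lists of $N$ vectors in $\{0,1\}^m$
contain vectors $u,v$, one from each list, with $u\cdot v=0$.
OVC (see~\cite{Wil05,Wil18}) asserts that there is no $\eps>0$ for which OV
with $m\le c\log N$ is solvable in time $O(N^{2-\eps})$ for every constant $c$.

\paragraph{Sparsification}
The following standard lemma is used only to pass from $k$-SAT to formulas with
$O(n)$ clauses. Neither the PCP theorem nor the reduction from OV needs it.

\begin{lem}[Impagliazzo, Paturi and Zane~\cite{IPZ01}]\label{lem:sparse}
For every $k$ and $\delta>0$ there is a constant $c$ such that any $k$-CNF on
$n$ variables can be rewritten, in time $2^{\delta n}n^{O(1)}$, as an OR of at
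most $2^{\delta n}$ $k$-CNFs on the same variables, each with at most $cn$
clauses.
\end{lem}

\paragraph{Notation and primes}
Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. Let $p_1<p_2<\cdots$ be
the primes. Chebyshev's bound states that $p_j=O(j\log j)$
\cite[Theorem~9]{HW}; we only use that $p_j<j^2$ for large $j$. Throughout, $n$
is even and sufficiently large.

\section{A Merlin--Arthur Test for Containment}\label{sec:test}

Alice holds $X\subseteq[m]$, Bob holds $Y\subseteq[m]$, and Merlin claims that
$Y\subseteq X$. Fix a partition of $[m]$ into $T$ blocks $I_1,\dots,I_T$, each
of size at most $\lceil m/T\rceil$. With empty products equal to $1$, put
\[
  x_t\triangleq\prod_{i\in X\cap I_t}p_i,\qquad
  y_t\triangleq\prod_{i\in Y\cap I_t}p_i,\qquad
  P\triangleq\prod_{i\in[m]}p_i .
\]
Note that each $P/y_t$ is an integer. Let $M$ be the least power of two that is
at least $T\cdot p_m^{\lceil m/T\rceil}$. Merlin's advice is a number
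$\mu\in[M]$, and the test at a prime $p$ is
\begin{equation}\label{eq:test}
  \sum_{t=1}^{T}x_t\cdot\frac{P}{y_t}\;\equiv\;\mu P \pmod{p}.
\end{equation}

\begin{thm}\label{thm:test}
If $Y\subseteq X$, then some $\mu\in[M]$ satisfies~\eqref{eq:test} for every
prime $p$. Otherwise, each $\mu\in[M]$ satisfies~\eqref{eq:test} for at most
$\log(MP)$ primes $p$.
\end{thm}

\begin{proof}
Let $\sigma\triangleq\sum_t x_t/y_t$, so that $0<\sigma\le M$. The two sides
of~\eqref{eq:test} differ by the integer $D\triangleq(\sigma-\mu)P$, and
$|D|\le MP$.
\begin{description}
\item[Completeness]
If $Y\subseteq X$, then $y_t$ divides $x_t$ for every $t$. Hence
$\sigma\in[M]$, and $\mu=\sigma$ gives $D=0$.
\item[Soundness]
Let $i\in Y\setminus X$, say $i\in I_t$. The prime $p_i$ divides neither $x_t$
nor $P/y_t$. It does divide $P$, and also $P/y_u$ for every $u\ne t$. Thus
$p_i$ divides all terms of~\eqref{eq:test} except exactly one, and so $D\neq0$.
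A nonzero integer $D$ has at most $\log|D|$ prime divisors.\qedhere
\end{description}
\end{proof}

\section{The Distributed PCP Theorem}\label{sec:PCP}

We now run the test at a random prime, with both players writing down their
answers for all primes in advance.

\begin{thm}[Distributed, non-deterministic PCP]\label{thm:PCP}
Let $\varphi$ be a CNF formula, known to all parties, with $n$ variables and
$m=O(n)$ clauses. There is a non-interactive protocol of the following form.
\begin{itemize}
\item From an assignment $\alpha$ to the first $n/2$ variables and advice $\mu$
of $O(n/\log n)$ bits, Alice computes a binary string.
\item From an assignment $\beta$ to the last $n/2$ variables, Bob computes a
binary string.
\item The verifier tosses $\lceil n/\log^3 n\rceil$ coins, reads $O(n/\log n)$
bits of Bob's string non-adaptively, and then reads one bit of Alice's string.
\end{itemize}
Both strings have length $2^{O(n/\log n)}$ and are computed in time
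$2^{O(n/\log n)}$. If $(\alpha,\beta)$ satisfies $\varphi$, some advice makes
the verifier accept with probability $1$. If not, then for every advice the
verifier accepts with probability at most
$n^2\,2^{-n/\log^3 n}=2^{-n^{1-o(1)}}$.
\end{thm}

\begin{proof}
Let $X\subseteq[m]$ be the set of clauses containing a literal that $\alpha$
makes true, and let $Y\subseteq[m]$ be the set of clauses containing no literal
that $\beta$ makes true. Then $(\alpha,\beta)$ satisfies $\varphi$ if and only
if $Y\subseteq X$. The rest of the proof applies to arbitrary
$X,Y\subseteq[m]$.

\subsubsection*{Constructing the PCP}
Use the notation of Section~\ref{sec:test}, with
\[
  T\triangleq\lceil\log^2 n\rceil,\qquad
  R\triangleq\lceil n/\log^3 n\rceil,\qquad
  L\triangleq[2^R],\qquad
  K\triangleq\{0,\dots,4^R-1\}^T .
\]
By Chebyshev's bound, $p_\ell<4^R$ for all $\ell\in L$. For each $\ell\in L$,
Bob writes
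\[
  b^{Y}_\ell\triangleq
  \big((P/y_1)\bmod p_\ell,\;\dots,\;(P/y_T)\bmod p_\ell\big)\in K .
\]
For each $\ell\in L$ and $k=(k_1,\dots,k_T)\in K$, Alice writes a bit
$\widehat a^{X,\mu}_{\ell,k}$, which is $1$ exactly when
$\sum_t x_tk_t\equiv\mu P\pmod{p_\ell}$. The verifier draws $\ell\in L$
uniformly, reads $k=b^Y_\ell$, and accepts if and only if
$\widehat a^{X,\mu}_{\ell,k}=1$.

\subsubsection*{Analysis}
Since $\log p_m=O(\log n)$, we have $\log P=O(n\log n)$, and the advice has
$\log M=O(n/\log n)$ bits. The verifier reads $2RT=O(n/\log n)$ bits from Bob.
The two strings have $|L||K|$ and $2RT|L|$ bits. The primes can be listed in
time $2^{O(R)}$, after which each bit takes time $n^{O(1)}$. This gives the
bounds on length and time.

The verifier accepts exactly when~\eqref{eq:test} holds for $p=p_\ell$. By
Theorem~\ref{thm:test}, if $Y\subseteq X$ then some advice is always accepted.
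Otherwise, every advice is accepted with probability at most
$\log(MP)/|L|\le n^2\,2^{-R}$.
\end{proof}

\section{PCP-Vectors}\label{sec:main}

Listing all the strings that Alice and Bob could write gives an instance of the
following problem from~\cite{ARW17}.

\begin{defn}[{\sc PCP-Vectors}]
An instance is a list $A$ of $N$ vectors in $\Sigma^{L\times K}$ and a list $B$
of $N$ vectors in $\Sigma^{L}$. The task is to maximize, over $a\in A$ and
$b\in B$, the score
\[
  s(a,b)\triangleq
  \Pr_{\ell\in L}\big[\,b_\ell=a_{\ell,k}\text{ for some }k\in K\,\big].
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $0<\eps<1$. Suppose that an $O(N^{2-\eps})$-time algorithm tells the
following cases apart, on instances of {\sc PCP-Vectors} with $|K|\le|\Sigma|$
and $|L||\Sigma|\le N^{5/\log\log N}$:
\begin{description}
\item[Completeness] $s(a,b)=1$ for some $a\in A$ and $b\in B$;
\item[Soundness] $s(a,b)\le1/g(N)$ for all $a\in A$ and $b\in B$.
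\end{description}
Then for every $c$, OV on $N$ vectors of dimension at most $c\log N$ is
solvable in time $N^{2-\eps+o(1)}$, and for every $k$, $k$-SAT is solvable in
time $2^{(1-\eps/4+o(1))n}$. In particular, each of OVC and SETH rules out such
an algorithm, for every $\eps>0$.
\end{thm}

\begin{proof}
We first solve the following \emph{containment problem}: given two lists
$\mathcal X,\mathcal Y$ of at most $2^{n/2}$ subsets of $[m]$, where $m=O(n)$,
decide whether $Y\subseteq X$ for some $X\in\mathcal X$ and $Y\in\mathcal Y$.

Take the strings from the proof of Theorem~\ref{thm:PCP}, and let
$\Sigma\triangleq K\cup\{\bot\}$. The list $B$ consists of $b^Y$ for all
$Y\in\mathcal Y$. The list $A$ has, for all $X\in\mathcal X$ and $\mu\in[M]$,
the vector
\[
  a^{X,\mu}_{\ell,k}\triangleq
  \begin{cases}
    k    & \text{if }\widehat a^{X,\mu}_{\ell,k}=1,\\
    \bot & \text{otherwise.}
  \end{cases}
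\]
Repeat vectors so that both lists have length $N\triangleq M2^{n/2}$.%
\footnote{If distinct vectors are required, delete duplicates and pad each list
with vectors over two new symbols of its own (constant in $k$, in the case of
$A$). There are $2^{|L|}\ge N$ such vectors, and they score $0$ against
everything.}
The score $s(a^{X,\mu},b^Y)$ equals the verifier's acceptance probability. So
some score is $1$ if a containment exists, and otherwise all scores are at most
$n^2\,2^{-R}$.

Since $\log N=(\frac12+o(1))n$, for large $n$ we have
\begin{align*}
  \log(|L||\Sigma|)&=R+2RT+O(1)=(2+o(1))\frac{n}{\log n}
     \le\frac{5\log N}{\log\log N},\\
  \log g(N)&=\Big(\frac12+o(1)\Big)\frac{n}{\log^3 n}\le R-2\log n .
\end{align*}
The assumed algorithm therefore applies. Building the instance takes time
$N^{1+o(1)}$, so we solve the containment problem in time
$O(N^{2-\eps})=2^{(1-\eps/2+o(1))n}$.

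Both conclusions now follow by the standard translations~\cite{Wil05}. For OV
on $N_0$ vectors, set $n=2\lceil\log N_0\rceil$ and note that $u\cdot v=0$ if
and only if $\{i:v_i=1\}\subseteq\{i:u_i=0\}$. The running time is
$N_0^{2-\eps+o(1)}$. For $k$-SAT, apply Lemma~\ref{lem:sparse} with
$\delta=\eps/4$. For each of the resulting formulas, list the sets $X$ and $Y$
of all half-assignments, as in the proof of Theorem~\ref{thm:PCP}, and solve
the containment problem. The total time is
$2^{\eps n/4}\cdot2^{(1-\eps/2+o(1))n}$.
\end{proof}

\section{Max Inner Product and Subset Queries}\label{sec:subset}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
We may assume $\eps<1$. Given an instance of {\sc PCP-Vectors} as in
Theorem~\ref{thm:main}, replace each $a\in A$ and $b\in B$ by the following
subsets of $L\times\Sigma$:
\[
  a'\triangleq\{(\ell,a_{\ell,k}):\ell\in L,\ k\in K\},\qquad
  b'\triangleq\{(\ell,b_\ell):\ell\in L\}.
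\]
This takes time $N^{1+o(1)}$. We have $|b'|=|L|$ and
$|a'\cap b'|=s(a,b)\cdot|b'|$, so the two cases of Theorem~\ref{thm:main}
become the two cases of Theorem~\ref{thm:subset}.
\end{proof}

Since $|a'\cap b'|$ is the inner product of the indicator vectors of $a'$ and
$b'$, the same gap holds for {\sc Max-IP} in dimension $N^{o(1)}$.

\end{document}
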